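\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Short proofs for large book--cycle Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_n^{(k)}$ denote the book obtained by joining a $K_k$ completely to $n$ independent vertices, and let $C_m$ denote the cycle on $m$ vertices. Lin and Peng used the regularity method to prove that $r(B_n^{(k)},C_n)=(k+1+o_k(1))n$ for every fixed $k\ge3$. We give a one-page proof that quotes no earlier result and yields the error term $O_k(n^{2/3})$. We also reprove, over its whole range, their exact formula for $r(B_n^{(2)},C_m)$, quoting only Menger's theorem and Dirac's condition for a Hamilton cycle.
\end{abstract}

\section{Introduction}

The Ramsey number $r(H_1,H_2)$ is the least $N$ for which every graph on $N$ vertices contains $H_2$ or has $H_1$ in its complement. The book $B_n^{(k)}$ is the join of a $K_k$ and an independent set of $n$ vertices, and $B_n$ stands for $B_n^{(2)}$. We write $C_m$ for the cycle on $m$ vertices.

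Rousseau and Sheehan \cite{rs} proved that $r(B_n^{(k)},T)=(k+1)(n-1)+1$ for every tree $T$ on $n$ vertices. For cycles, Faudree, Rousseau and Sheehan \cite{frs} found $r(B_n,C_m)$ when $m$ is odd and small compared with $n$, and when $m\ge2n+2$. Shi \cite{shi} widened the latter range to $m>\frac{3n}{2}+\frac74$. The case of $m$ close to $n$, raised in \cite{frs}, was settled for large $n$ by Lin and Peng.

\begin{thm}[Lin and Peng \cite{lp}]\label{exact}
If $n\ge1000$, then
\[
r(B_n,C_m)=\begin{cases}
3m-2 & \text{for } \frac{8n}{9}+112\le m\le n,\\
3n-1 & \text{for } m=n+1,\\
3n & \text{for } n+2\le m\le\frac{3n+1}{2},\\
2m-1 & \text{for } m=\lceil\frac{3n}{2}\rceil+1.
\end{cases}
\]
\end{thm}

Their proof is a case analysis resting on the weak pancyclicity theorem of Brandt, Faudree and Goddard \cite{bfg}. From Theorem \ref{exact} they went on to their main theorem.

\begin{thm}[Lin and Peng \cite{lp}]\label{main}
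For every fixed integer $k\ge3$,
\[
r(B_n^{(k)},C_n)=(k+1+o_k(1))n.
\]
\end{thm}

In \cite{lp}, the case $k=3$ uses Theorem \ref{exact} and \cite{bfg}. Larger $k$ need Conlon's refined regularity and counting lemmas \cite{con}, long paths in regular pairs, and \L uczak's decomposition of graphs without long odd cycles \cite{luc}. Later work, building on Allen, \L uczak, Polcyn and Zhang \cite{alpz}, gave exact values for long \emph{even} cycles: see Hu, Lin, \L uczak, Ning and Peng \cite{hllnp} for $k=2$, and Lin and Song \cite{ls} for $k\ge3$. In particular, $r(B_n^{(k)},C_n)=(k+1)(n-1)+1$ for large even $n$. The argument in \cite{ls} relies on a theorem of Gould, Haxell and Scott \cite{ghs} about cycle lengths in graphs of linear minimum degree.

Here we prove both theorems directly. The idea for Theorem \ref{main} is as follows. If the ends of a path have many common neighbors off the path, then some two of those neighbors again have many common neighbors off the path. The path can therefore grow by exactly two vertices at a time, and it can be closed to a cycle at every stage. One triangle at the start supplies both parities. The entire proof consists of Lemma \ref{grow} and Section \ref{pf-main}. It is independent of Theorem \ref{exact}, and it shows that for every fixed $k\ge1$,
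\begin{equation}\label{quant}
(k+1)(n-1)+1\le r(B_n^{(k)},C_n)\le(k+1)n+O_k(n^{2/3}).
\end{equation}

\noindent{\bf Remark 1.}
The lower bound constructions, the use of induction on $k$ to bound the minimum degree, and the outline of the last step for Theorem \ref{exact} come from \cite{lp}. The results closest to Lemma \ref{grow} are those of \cite{ghs} and of Nikiforov and Schelp \cite{ns}. They reach longer cycles and could serve as black boxes here, so the point of Lemma \ref{grow} is its short proof. Lemma \ref{cut} combines the successor argument of Chv\'atal and Erd\H{o}s \cite{ce} with a device used by Dragani\'c, Munh\'a Correia and Sudakov \cite{dms} and by Letzter \cite{let}: lengthen a cycle in small steps, and correct the overshoot with reserved chords. Deleting small separators and reinserting their vertices afterwards is a step found in \cite{alpz,ls}.

\medskip
For a graph $G$, we denote its order, minimum degree and complement by $|G|$, $\delta(G)$ and $\overline G$. The neighborhood of $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$. A \emph{non-neighbor} of $v$ is a vertex outside $N[v]$. Thus $\overline G$ has no $B_n$ exactly when every two nonadjacent vertices of $G$ have at most $n-1$ common non-neighbors.

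Section 2 proves one lemma for each theorem, and Section 3 deduces the theorems.

\section{Preliminaries}

\subsection{Growing a path at both ends}

The following lemma is the only tool needed for Theorem \ref{main}.

\begin{lem}\label{grow}
Let $3\le t<n$ be integers, and let $G$ be a graph with $|G|\le t^3/2$ and $\delta(G)\ge n+t^2$. If the neighborhood of some vertex contains a matching with $t$ edges, then $G$ contains $C_n$.
\end{lem}

\noindent{\bf Proof:}
We begin with an observation.
\begin{quote}
$(*)$ If $|S|\le n$, then among any $t$ vertices there are two with at least $t$ common neighbors outside $S$.
\end{quote}
Indeed, each of the $t$ vertices has at least $t^2$ neighbors outside $S$. If $(*)$ failed, inclusion--exclusion would give $|G|\ge t\cdot t^2-\binom t2t>t^3/2$.

Call a path \emph{good} if its two ends have at least $t$ common neighbors off the path. Let $a_1b_1,\dots,a_tb_t$ be a matching in $N(v)$. Apply $(*)$ to $a_1,\dots,a_t$ with $S=\{v,b_1,\dots,b_t\}$. This gives $i\ne j$ such that both
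\[
a_i\,v\,a_j\qquad\text{and}\qquad a_i\,b_i\,v\,a_j
\]
are good. So there are good paths on $3$ and on $4$ vertices.

Now let $P$ be a good path on at most $n$ vertices. Take $t$ common neighbors of its ends off $P$, and apply $(*)$ to them with $S=V(P)$. For the resulting pair $x,y$, the path $xPy$ is good and has two more vertices than $P$.

Starting from the path of the right parity, we reach a good path on $n-1$ vertices. A common neighbor of its ends off the path closes it to a $C_n$. \hfill$\Box$

\subsection{Small separators}

This subsection is used only for Theorem \ref{exact}. We quote two textbook results.
\begin{itemize}
\item \emph{Dirac's theorem} \cite{dir}: a graph $G$ with $|G|\ge3$ and $\delta(G)\ge|G|/2$ has a Hamilton cycle.
\item \emph{Menger's theorem} \cite{men}, for two paths: if there are no two vertex-disjoint paths between vertex sets $A$ and $A'$, then some vertex lies on every path between them.
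\end{itemize}
The next lemma replaces the theorem of Brandt, Faudree and Goddard.

\begin{lem}\label{cut}
Let $m\ge22$, and let $H$ be a graph with $\delta(H)\ge39$ and
\[
|H|\ge\max\Big\{\frac{5n}{2}+87,\ m+\frac{7n}{5}\Big\}.
\]
Suppose that $H$ has no $C_m$ and $\overline H$ has no $B_n$. Then every component $U$ of $H$ with at least $m$ vertices can be disconnected by deleting at most $26$ vertices.
\end{lem}

\noindent{\bf Proof:}
Let $v$ be a vertex of largest degree in $U$, and let $\Delta$ be its degree.

\medskip
{\em Claim.} $N(v)$ contains a path on $20$ vertices.
\medskip

{\em Proof.} Otherwise every nonempty subset of $N(v)$ has a vertex with at most $18$ neighbors in that subset, namely an end of a longest path there. Starting from $N(v)$, remove such a vertex together with its neighbors, three times in succession. We obtain pairwise nonadjacent $u_1,u_2,u_3\in N(v)$, and a remaining set $Y$ of common non-neighbors of all three, with $\Delta-57\le|Y|\le n-1$.

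Count the common non-neighbors of the three pairs among $u_1,u_2,u_3$. Any other vertex that is adjacent to $j$ of the three is counted at least $2-j$ times, and a vertex of $Y$ is counted three times. Hence
\[
3(n-1)\ge2(|H|-3)-3\Delta+|Y|\ge2|H|-177-2|Y|.
\]
As $|Y|\le n-1$, this gives $|H|\le\frac{5n}{2}+86$, a contradiction. \hfill$\Box$

\medskip
Let $p_1\cdots p_{20}$ be a path in $N(v)$, and put $P=vp_1\cdots p_{20}$. The edge $p_{20}v$ closes $P$ to a cycle of length $21$. So we may choose a longest cycle $C$ among those that contain $P$ and have length less than $m$. The edges $vp_i$ allow any cycle through $P$ of length between $m$ and $m+18$ to be shortened to a $C_m$. Therefore:
\begin{quote}
(a) No cycle containing $P$ has length between $|C|+1$ and $|C|+19$.
\end{quote}
Put $R=V(H)\setminus V(C)$, so that $|R|\ge7n/5$. We also have:
\begin{quote}
(b) Among any seven pairwise nonadjacent vertices of $H$, two have a common neighbor in $R$.
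\end{quote}
Otherwise the seven sets $N[x]\cap R$ are disjoint. The two smallest then miss at least $5|R|/7\ge n$ vertices of $R$, and $\overline H$ contains $B_n$.

Since $|U|>|C|$, some component $D$ of $H[R]$ lies in $U$. If $z_0z_1\cdots z_{18}$ were a shortest path in $D$ between its ends, then $z_0,z_3,\dots,z_{18}$ would violate (b). So any two vertices of $D$ are joined in $D$ by a path on at most $18$ vertices.

Orient $C$ and write $x^+$ for the successor of $x$. Let $T$ be the set of vertices of $C$ with a neighbor in $D$, and let $T'=\{x\in T: xx^+\notin E(P)\}$. If $x\in T'$, then $x^+\notin T$, since replacing $xx^+$ by a shortest detour through $D$ would violate (a).

Let $x,y\in T'$ be distinct, and suppose that $x^+$ and $y^+$ are adjacent or have a common neighbor in $R$. Such a neighbor is outside $D$, because $x^+\notin T$. Delete the edges $xx^+$ and $yy^+$ from $C$. Join $x$ to $y$ by a shortest detour through $D$, and join $x^+$ to $y^+$ directly or through their common neighbor. The result is a cycle containing $P$ with between $1$ and $19$ new vertices, contrary to (a). So no such $x,y$ exist, and (b) gives $|T'|\le6$. Hence $|T|\le26$.

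Finally, $C$ has an edge outside $P$, and we have seen that its ends are not both in $T$. Thus $T$ separates $D$ from a vertex of $C$. \hfill$\Box$

\section{Proofs of Theorems \ref{exact} and \ref{main}}

\subsection{Proof of Theorem \ref{exact}}

Let $N$ be the claimed value of $r(B_n,C_m)$. For the lower bound, take in the four ranges, respectively:
\begin{itemize}
\item three disjoint copies of $K_{m-1}$;
\item three copies of $K_n$ with one vertex in common;
\item a $K_{n+1}$ with a copy of $K_n$ attached at each of two of its vertices;
\item two disjoint copies of $K_{m-1}$.
\end{itemize}
Each graph has $N-1$ vertices, its blocks have fewer than $m$ vertices, and two nonadjacent vertices have at most $n-1$ common non-neighbors.

For the upper bound, suppose that $|G|=N$, that $G$ has no $C_m$, and that $\overline G$ has no $B_n$. We treat the four ranges together. In all of them $1000<m\le2n$ and
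\begin{equation}\label{par}
N\ge\frac{8n}{3}+332,\qquad N\ge m+\frac{3n-1}{2},\qquad N\ge2m-1.
\end{equation}

\medskip\noindent
{\bf Step 1: The minimum degree}
\medskip

Suppose that some vertex $v$ has a set $X$ of $2n+1$ non-neighbors. Each $x\in X$ shares at most $n-1$ non-neighbors with $v$, so it has at least $n+1$ neighbors in $X$. Fix $x\in X$. By Dirac's theorem, $X\setminus\{x\}$ spans a cycle of length $2n$. More than half of its vertices are neighbors of $x$, so two such neighbors are $m-2$ steps apart along it. This gives a $C_m$. (The argument is a special case of Bondy's theorem \cite{bon}.) Hence, by \eqref{par},
\[
\delta(G)\ge N-2n-1\ge N/4+248>900.
\]
It follows that:
\begin{quote}
$(\dagger)$ If $|S|\le78$, then every component of $G-S$ has more than $N/4+170>m/2$ vertices. In particular, there are at most three components.
\end{quote}

\noindent
{\bf Step 2: Splitting into cliques}
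\medskip

By \eqref{par} and $n\ge1000$, Lemma \ref{cut} applies to $H=G-S$ whenever $|S|\le52$. Start with $S=\emptyset$. As long as $G-S$ has a component with at least $m$ vertices, split it by adding at most $26$ vertices to $S$. A third split would leave at least four components with $|S|\le78$, contrary to $(\dagger)$.

We thus obtain $S$ with $|S|\le52$ such that the components $A_1,\dots,A_c$ of $G-S$, where $c\le3$, all have fewer than $m$ vertices. Each $A_i$ is a clique, because any two of its vertices have at least $N-52-m\ge n$ common non-neighbors in the other components.

A cycle longer than $m$ has more than $3|S|$ vertices, so it has three consecutive vertices outside $S$. They lie in one clique, and the middle one can be skipped. Repeating this would produce a $C_m$. Hence $G$ has no cycle of length $m$ or more.

Each vertex of $S$ has more than $(900-52)/3>2|S|$ neighbors in some $A_i$. Assign it to such a clique and reserve two of its neighbors there, choosing all the reserved vertices to be distinct. Then each $A_i$, together with the vertices assigned to it, spans a cycle. Therefore $N\le c(m-1)$. By \eqref{par} we have $c=3$. Moreover, $N\le3m-3$ rules out the first range of the theorem.

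\medskip\noindent
{\bf Step 3: Separating the cliques by two vertices}
\medskip

Two disjoint paths between different cliques $A_i$ and $A_j$ would give a cycle through all of $A_i\cup A_j$, which by $(\dagger)$ is longer than $m$. So by Menger's theorem, any two of the cliques can be separated by one vertex. Let $u$ separate $A_1$ from $A_2$. In $G-u$, the clique $A_3-u$ shares a component with at most one of the other two, and a second vertex separates it from that one. Hence there are distinct vertices $u,w$ such that $G-\{u,w\}$ has at least three components. By $(\dagger)$ it has exactly three, say $V_1,V_2,V_3$.

Two vertices from different components have the whole third component as common non-neighbors. So $|V_i|\le n-1$ for each $i$, and $N\le3n-1$. This leaves only the range $m=n+1$, with $|V_i|=n-1$ for each $i$.

Each $V_i$ is now a clique, since the other two components have $2n-2\ge n$ vertices in total. If $u$ had non-neighbors in two components, then $u$ and the third component would supply $n$ common non-neighbors for that pair. Thus $u$ is completely joined to at least two of the $V_i$, and so is $w$. Both are therefore completely joined to the same $V_i$, and $V_i\cup\{u,w\}$ spans a $C_{n+1}$. This contradiction proves Theorem \ref{exact}. \hfill$\Box$

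\subsection{Proof of Theorem \ref{main}}\label{pf-main}

We prove \eqref{quant}. A union of $k+1$ disjoint copies of $K_{n-1}$ has no $C_n$, and any $k$ independent vertices in it have only $n-1$ common non-neighbors. This gives the lower bound.

For the upper bound, put $t=\lceil(4(k+1)n)^{1/3}\rceil$, and let $n$ be so large that $2t+k\le t^2\le n$. Then $3\le t<n$. For $0\le j\le k$, set
\[
N_j=n+j(n+t^2),
\]
and note that $N_j\le(2k+1)n\le t^3/2$. We show by induction on $j$ that $r(B_n^{(j)},C_n)\le N_j$. The case $j=0$ is trivial, as $B_n^{(0)}$ consists of $n$ isolated vertices.

Let $j\ge1$. Suppose that $|G|=N_j$, that $G$ has no $C_n$, and that $\overline G$ has no $B_n^{(j)}$. If a vertex had $N_{j-1}$ non-neighbors, they would contain a $B_n^{(j-1)}$ of $\overline G$, and the vertex would extend it to a $B_n^{(j)}$. Hence
\[
\delta(G)\ge N_j-N_{j-1}=n+t^2.
\]
Take any vertex $v$ and a maximal matching in $N(v)$. By Lemma \ref{grow}, the matching has fewer than $t$ edges. The uncovered vertices of $N(v)$ therefore form an independent set of size at least $n+t^2-2t\ge n+k$. So $\overline G$ contains $K_{n+k}$, and with it $B_n^{(j)}$, a contradiction.

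Taking $j=k$ gives
\[
r(B_n^{(k)},C_n)\le(k+1)n+kt^2=(k+1)n+O_k(n^{2/3}),
\]
which proves \eqref{quant} and Theorem \ref{main}. \hfill$\Box$

\end{document}
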